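# A short proof of the Rosický–Tholen correspondence for torsion theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosický and Tholen identified classical torsion theories with the normal factorization systems whose two classes satisfy 3-for-2. We prove their theorem in about a page, from the definitions and textbook facts. The proof gives the bijection in every homological category, with no hypothesis on the opposite category. Separate examples show that two of the remaining conditions cannot be omitted, and that non-normal torsion theories exist.

## 1. Introduction

The main theorem of Rosický and Tholen [RT, Theorem 5.2] makes three assertions about a pointed, finitely complete category $\mathcal C$ with cokernels of normal monomorphisms. The terms are recalled in Section 2.

- **(RT1)** Every standard torsion theory determines a simple reflective factorization system $(\mathcal E,\mathcal M)$ with $\mathcal F(\mathcal M)$ normal-epireflective and $\mathcal T(\mathcal E)$ normal-monocoreflective.
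- **(RT2)** If $\mathcal C$ is homological, such factorization systems are normal torsion theories.
- **(RT3)** If $\mathcal C$ and $\mathcal C^{\mathrm{op}}$ are homological, normal torsion theories correspond bijectively to standard torsion theories.

In (RT1), normal epimorphisms must be assumed stable under pullback. This hypothesis appears in [RT, 5.1] and is used in the proof there, but it is not repeated in the theorem. Example 1 shows that (RT1) is false without it.

### Previous work

The only complete proof I know is the original one. It combines three ingredients:

- the characterization of torsion-free subcategories by Janelidze and Tholen [JT];
- two theorems of Cassidy, Hébert and Kelly [CHK, 4.1 and 4.3];
- the analysis of normality in [RT, Section 4].

The strongest form of (RT3) in that paper is [RT, 5.3(1)]. It requires that $\mathcal C$ be homological and that every morphism factor as a morphism with zero cokernel followed by a normal monomorphism. As the authors note, this excludes groups.

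For the first ingredient in the homological case, see also Bourn and Gran [BG]. Recent direct treatments of versions of that step are in [MM, Section 3] and [Z, Section 4]. The bijection is quoted for homological categories, with a reference to [RT], in [GYZ, Section 1.5].

### What is new

The proof below uses none of the three ingredients. It replaces them as follows.

| Step | In [RT] | Here |
|---|---|---|
| Standard theory gives a simple system | [JT] gives a semilocalization; then [CHK, 4.3 and 4.1] and [RT, 4.2] | One pullback gives the factorization and identifies both subcategories |
| Simple implies normal | Two auxiliary functors, a $3\times3$ diagram and a product decomposition [RT, 4.8, 4.10] | The naturality square of the coreflection is already a kernel square |
| Normal theory is standard | Closure properties, factorizations in both $\mathcal C$ and $\mathcal C^{\mathrm{op}}$, and the equivalence of normality conditions [RT, 4.3, 4.5, 4.7, 4.10] | Pull back $0\to RC$ twice |

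The last row also removes the hypothesis on $\mathcal C^{\mathrm{op}}$, so the bijection holds for groups, non-unital rings and topological groups.

Several ideas are borrowed. The pullback factorization is that of [CHK]. The fact that a pullback of a torsion-free reflection keeps its kernel is used in [BG, JT, MM]. The use of protomodularity to obtain 3-for-2 is from [RT]. The link between simplicity and normality goes back to [CHK]; see [FL] for the stable analogue.

Section 4 is not needed for the proof. It examines the hypotheses and answers the question in [RT, 4.11(1)], attributed there to [CHK], of whether a non-normal torsion theory exists. I know of no earlier example.

## 2. Definitions and statement

Throughout, $\mathcal C$ has finite limits and a zero object. A *normal epimorphism* is a cokernel, and is then the cokernel of its own kernel. A sequence $\cdot\xrightarrow{k}\cdot\xrightarrow{q}\cdot$ is *exact* if $k=\ker q$ and $q=\operatorname{coker}k$.

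A *standard torsion theory* is a pair $(\mathcal T,\mathcal F)$ of full replete subcategories such that every morphism from $\mathcal T$ to $\mathcal F$ is zero, and every object $C$ lies in an exact sequence $T\to C\to F$ with $T\in\mathcal T$ and $F\in\mathcal F$.

As in [RT, 5.1], $\mathcal C$ is *homological* if it is regular and satisfies:

> **(H)** Suppose two commutative squares are pasted along a vertical regular epimorphism. If the left square and the whole rectangle are pullbacks, so is the right square.

In a homological category regular epimorphisms are normal [BB, 3.1.23]. Thus normal epimorphisms are stable under pullback, and every morphism is a normal epimorphism followed by a monomorphism.

A *factorization system* $(\mathcal E,\mathcal M)$ consists of two classes, closed under composition with isomorphisms, with two properties. Every morphism is $me$ with $e\in\mathcal E$ and $m\in\mathcal M$. Every square $ve=mu$ with $e\in\mathcal E$ and $m\in\mathcal M$ has a unique diagonal $d$ with $de=u$ and $md=v$.

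We use the usual elementary properties [FK]. Factorizations are unique up to isomorphism, and each class determines the other. Both classes are closed under composition, and $\mathcal E\cap\mathcal M$ is the class of isomorphisms. The class $\mathcal M$ is stable under pullback, and $gf,g\in\mathcal M$ imply $f\in\mathcal M$.

Put
$$\mathcal T(\mathcal E)=\{T:(0\to T)\in\mathcal E\},\qquad \mathcal F(\mathcal M)=\{F:(F\to0)\in\mathcal M\}.$$
Factoring $0\to C$ and $C\to0$ gives the *canonical sequence*
$$SC\xrightarrow{\ \sigma_C\ }C\xrightarrow{\ \rho_C\ }RC,$$
with $SC\in\mathcal T(\mathcal E)$, $\sigma_C\in\mathcal M$, $\rho_C\in\mathcal E$ and $RC\in\mathcal F(\mathcal M)$. The diagonal property and cancellation in $\mathcal M$ give, respectively:

**(1)** $\rho_C$ is a reflection into $\mathcal F(\mathcal M)$, $\sigma_C$ is a coreflection into $\mathcal T(\mathcal E)$, and every morphism from $\mathcal T(\mathcal E)$ to $\mathcal F(\mathcal M)$ is zero.

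**(2)** Every morphism between objects of $\mathcal F(\mathcal M)$ is in $\mathcal M$. In particular, $0\to RC$ is.

A class has *3-for-2* if it contains all of $f,g,gf$ whenever it contains two of them. The system is *reflective* if $\mathcal E$ has 3-for-2. In that case, for $f:A\to B$, the naturality square $\rho_Bf=Rf\,\rho_A$ shows that $f\in\mathcal E$ if and only if $Rf\in\mathcal E$. By (2) we obtain:

**(3)** In a reflective system, $\mathcal E$ consists of the morphisms inverted by $R$. Hence the system is determined by $\mathcal F(\mathcal M)$.

A morphism is *cartesian* if its naturality square is a pullback. A reflective system is *simple* if $\mathcal M$ is the class of cartesian morphisms.

A *torsion theory* is a factorization system in which both classes have 3-for-2. It is *normal* if the kernel object of every $\rho_C$ lies in $\mathcal T(\mathcal E)$. This is condition (vii) of [RT, 4.10]; see Remark 1.

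**Theorem.** *Let normal epimorphisms in $\mathcal C$ be stable under pullback.*

**(a)** *For each standard torsion theory $(\mathcal T,\mathcal F)$ there is a unique reflective factorization system with $\mathcal F(\mathcal M)=\mathcal F$. It is simple, it has $\mathcal T(\mathcal E)=\mathcal T$, and its canonical sequences are exact.*

**(b)** *If $\mathcal C$ is homological, the following are equivalent for a reflective factorization system:*

- (i) *its canonical sequences are exact;*
- (ii) *it is simple and every $\rho_C$ is a normal epimorphism;*
- (iii) *it is a normal torsion theory.*

**(c)** *If $\mathcal C$ is homological, $(\mathcal E,\mathcal M)\mapsto(\mathcal T(\mathcal E),\mathcal F(\mathcal M))$ is a bijection from normal torsion theories to standard torsion theories.*

Parts (a), (b) and (c) contain (RT1), (RT2) and (RT3), respectively.

## 3. Proof

### Part (a)

Choose exact sequences $SC\xrightarrow{\sigma_C}C\xrightarrow{\rho_C}RC$ with $SC\in\mathcal T$ and $RC\in\mathcal F$. Observe:

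> **(∗)** A normal epimorphism $X\to F$ with $F\in\mathcal F$ and kernel in $\mathcal T$ is a reflection of $X$ into $\mathcal F$.

Indeed, it is the cokernel of its kernel, and every morphism from $X$ into $\mathcal F$ kills that kernel.

In particular each $\rho_C$ is a reflection, so $R$ is a functor. Let $\mathcal E$ be the class of morphisms inverted by $R$, and $\mathcal M$ the class of cartesian morphisms. Both are closed under composition with isomorphisms, and $\mathcal E$ has 3-for-2.

*Factorization.* Given $f:A\to B$, form the pullback
$$
\begin{array}{ccc}
P&\xrightarrow{\ m\ }&B\\
{\scriptstyle p}\big\downarrow&&\big\downarrow{\scriptstyle\rho_B}\\
RA&\xrightarrow{\ Rf\ }&RB
\end{array}
$$
and define $e:A\to P$ by $me=f$ and $pe=\rho_A$. As a pullback of $\rho_B$, the morphism $p$ is a normal epimorphism with kernel $SB$. By (∗) it is a reflection of $P$. Under the resulting identification $RP=RA$, we have $Re=1$, and the displayed square is the naturality square of $m$. So $e\in\mathcal E$ and $m\in\mathcal M$.

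*Diagonals.* Let $ve=mu$, with $e:A\to B$ in $\mathcal E$ and $m:X\to Y$ in $\mathcal M$. A diagonal $d$ must satisfy
$$md=v,\qquad \rho_Xd=Ru\,(Re)^{-1}\rho_B.$$
These equations define exactly one $d$, because $m$ is cartesian and $Rm\,Ru\,(Re)^{-1}\rho_B=Rv\,\rho_B=\rho_Yv$. They give $mde=mu$ and $\rho_Xde=Ru\,\rho_A=\rho_Xu$, so $de=u$.

Thus $(\mathcal E,\mathcal M)$ is a reflective factorization system. We have $R0=0$, since $\rho_0$ is epic. Hence the construction gives $m=\sigma_C$ for $0\to C$, and $e=\rho_C$ for $C\to0$. The canonical sequences are therefore the chosen exact sequences, and the system is simple by the definition of $\mathcal M$.

It follows that $\mathcal F(\mathcal M)$ consists of the objects $C$ with $\rho_C$ invertible. These are exactly the objects of $\mathcal F$, since $C\in\mathcal F$ forces $\sigma_C=0$. Dually, $\mathcal T(\mathcal E)=\mathcal T$. Uniqueness is (3).

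### Part (b)

**(i) ⇒ (ii).** By (1), the pair $(\mathcal T(\mathcal E),\mathcal F(\mathcal M))$ is a standard torsion theory. Apply (a), including its uniqueness statement.

**(ii) ⇒ (iii).** If $f$ and $gf$ are cartesian, then so is $g$, by (H) applied to the naturality squares of $f$ and $g$. So $\mathcal M$ has 3-for-2. Next, $RSC=0$ by (3). The naturality square of $\sigma_C\in\mathcal M$ is therefore a pullback
$$
\begin{array}{ccc}
SC&\xrightarrow{\ \sigma_C\ }&C\\
\big\downarrow&&\big\downarrow{\scriptstyle\rho_C}\\
0&\longrightarrow&RC.
\end{array}
$$
This says that the kernel of $\rho_C$ is $SC\in\mathcal T(\mathcal E)$.

**(iii) ⇒ (i).** The kernel of any morphism into $RC$ is a pullback of $0\to RC$, so it lies in $\mathcal M$ by (2). We use this twice.

First, the kernel $k:K\to C$ of $\rho_C$ lies in $\mathcal M$, and $0\to K$ lies in $\mathcal E$ by normality. Uniqueness of factorizations gives $\sigma_C=\ker\rho_C$.

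Second, write $\rho_C=iq$ with $q$ a normal epimorphism and $i:I\to RC$ monic. The kernel $0\to I$ of $i$ lies in $\mathcal M$, as does $0\to RC$. So $i\in\mathcal M$ by 3-for-2. The diagonal of the square $1\cdot\rho_C=iq$ is a section of $i$, so $i$ is invertible. Hence $\rho_C$ is a normal epimorphism, and thus the cokernel of its kernel $\sigma_C$.

### Part (c)

The map is well defined by (1) and (iii) ⇒ (i). It is injective by (3), and surjective by (a) and (i) ⇒ (iii). ∎

**Remark 1.** In [RT], normality is expressed by nine conditions, shown to be equivalent under the hypothesis [RT, 4.8] that all $\rho_C$ are normal epimorphisms and all $\sigma_C$ are normal monomorphisms. We have not used that equivalence. When the canonical sequences are exact, the objects called $KC$ and $QC$ there are just $SC$ and $RC$, and the hypothesis and all nine conditions are immediate. So the theorem also holds if "normal" is taken to include all of them.

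**Remark 2.** In (a), pullback stability served only to make the projections $p:RA\times_{RB}B\to RA$ normal epimorphisms. This is also necessary for the conclusion. If $f=me$ is the factorization in a simple system, then $Re$ is invertible and $m$ is cartesian, so $p$ is the reflection of the middle object. The proof therefore covers every standard torsion theory for which the conclusion of (RT1) is true.

## 4. Complements on the hypotheses

### Pullback stability cannot be omitted

**Example 1.** Consider pointed sets $X$ with a pointed subset $X_0$, and pointed maps preserving the subsets. This category is pointed, complete and cocomplete. The exact sequences
$$(X_0,X_0)\to(X,X_0)\to(X/X_0,\{*\})$$
give a standard torsion theory, with $\mathcal T$ defined by $X_0=X$ and $\mathcal F$ by $X_0=\{*\}$.

Take $T\in\mathcal T$ and $F\in\mathcal F$ with two points each. In any factorization system with $\mathcal F(\mathcal M)=\mathcal F$, the projection $F\times T\to T$ lies in $\mathcal M$, being a pullback of $F\to0$. But $RT=0$ and $R(F\times T)$ has three points. So $R(F\times T)\times_{RT}T$ has six points rather than four. The projection is not cartesian, and the system is not simple.

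### Normality cannot be omitted

**Lemma.** *Suppose that $\mathcal E$ and $\mathcal M$ have 3-for-2, that $\mathcal E\cap\mathcal M$ is the class of isomorphisms, that $\mathcal M$ is stable under pullback, and that every morphism is $me$ with $e\in\mathcal E$ and $m\in\mathcal M$. Then $(\mathcal E,\mathcal M)$ is a torsion theory.*

*Proof.* Let $ve=mu$, with $e:A\to B$ in $\mathcal E$ and $m:X\to Y$ in $\mathcal M$. Factor $(e,u):A\to B\times_YX$ as $(b,x)e'$ with $e'\in\mathcal E$ and $(b,x)\in\mathcal M$. Then $b\in\mathcal M$ by pullback stability and composition, and $b\in\mathcal E$ because $be'=e$. So $b$ is invertible and $xb^{-1}$ is a diagonal.

For uniqueness, note that $\Delta:X\to X\times_YX$ lies in $\mathcal M$ by 3-for-2. If $d$ and $d'$ are diagonals, the square $(d,d')e=\Delta u$ has a diagonal by the first paragraph, and so $d=d'$. ∎

**Example 2 (a non-normal torsion theory in a homological category).** Fix a field $k$. Consider the diagrams of vector spaces
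$$U\xleftarrow{\ \varphi\ }V\xrightarrow{\ \psi\ }W\qquad\text{with }\ker\varphi=\ker\psi .$$
They form a full subcategory of the abelian category of all diagrams of this shape, closed under products and subobjects. Finite limits and images are thus computed componentwise, and the subcategory is homological.

Let $\mathcal M$ consist of the morphisms invertible on $U$. Let $\mathcal E$ consist of those invertible on $V$ and on $\operatorname{coker}\psi$. Both classes have 3-for-2, and $\mathcal M$ is stable under pullback. A morphism in both classes is invertible on $\ker\varphi=\ker\psi$, hence on $\operatorname{im}\psi$, hence on $W$.

Given $f:(U,V,W)\to(U',V',W')$, put $N=\ker(f_U\varphi)$. Then $N\supseteq\ker\psi$. Also $f_W$ kills $\psi(N)$, since $f_V(N)\subseteq\ker\varphi'=\ker\psi'$. So $f$ factors through the object
$$U'\longleftarrow V\longrightarrow W/\psi(N),$$
with first factor in $\mathcal E$ and second in $\mathcal M$. By the Lemma we have a torsion theory.

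For $C=(k\xleftarrow{1}k\xrightarrow{1}k)$ we get $RC=(0\leftarrow k\to0)$. The kernel of $\rho_C$ is $(k\leftarrow0\to k)$, whereas objects of $\mathcal T(\mathcal E)$ have $V=W=0$. So the theory is not normal, and the word "normal" is needed in part (c).

The next example also satisfies the hypothesis [RT, 4.8], under which [RT] defines normality.

**Example 3.** Take the $k$-linear category generated by four arrows
$$s\to c,\qquad a\to c,\qquad c\to r,\qquad c\to t,$$
in which all paths of length two are zero except $a\to c\to t$. Let $\mathcal C$ consist of the finite direct sums of these five objects.

This is the category of finitely generated projective modules over an algebra whose quiver has no path of length three. Such an algebra has global dimension at most two, so $\mathcal C$ has kernels. It has cokernels by the self-duality $s\leftrightarrow r$, $a\leftrightarrow t$.

Let $\mathcal T$ consist of the sums of copies of $s,t$, and $\mathcal F$ of the sums of copies of $a,r$. All morphisms from $\mathcal T$ to $\mathcal F$ are zero. Let $\mathcal M$ be the class inverted by $\operatorname{Hom}(s\oplus t,-)$, and $\mathcal E$ the class inverted by $\operatorname{Hom}(-,a\oplus r)$. Both have 3-for-2, and $\mathcal M$ is stable under pullback.

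The arrow $s\to c$ is in $\mathcal M$, and $c\to r$ is in $\mathcal E$. By additivity, every $X$ has a $\mathcal T$-coreflection $\sigma_X:SX\to X$ in $\mathcal M$ and an $\mathcal F$-reflection $\rho_X:X\to RX$ in $\mathcal E$.

A morphism $g:X\to Y$ is a block triangular matrix with diagonal blocks $g_s,g_a,g_c,g_r,g_t$. We check the remaining hypotheses of the Lemma.

- *Intersection.* We have $\operatorname{Hom}(t,g)=g_t$. The map $\operatorname{Hom}(s,g)$ is block triangular with diagonal blocks $g_s,g_c$, and restricts to $g_c$ on the $c$-part. So $g\in\mathcal M$ makes $g_t$ invertible and $g_c$ injective. Dually, $g\in\mathcal E$ makes $g_a$ invertible and $g_c$ surjective. If both hold, then $g_c$ is invertible, hence so are $g_s$ and $g_r$, and hence so is $g$.

- *Factorization.* After splitting off copies of $1_c$ by row and column operations, we may assume $g_c=0$. Every entry of $g$ then factors through an object of $\mathcal T$ or of $\mathcal F$, so $g=\sigma_Yx+y\rho_X$ for some $x,y$. The required factorization is
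$$X\xrightarrow{(\rho_X,\,x)}RX\oplus SY\xrightarrow{[\,y\ \ \sigma_Y\,]}Y.$$

So $(\mathcal E,\mathcal M)$ is a torsion theory, with $\mathcal T(\mathcal E)=\mathcal T$ and $\mathcal F(\mathcal M)=\mathcal F$.

Testing against the five objects shows that $\sigma_c:s\to c$ is the kernel of $c\to r\oplus t$. Dually, $\rho_c:c\to r$ is the cokernel of $s\oplus a\to c$. By additivity, every $\sigma_X$ is a normal monomorphism and every $\rho_X$ is a normal epimorphism. However, the kernel of $\rho_c$ is $s\oplus a$, which is not in $\mathcal T$. The torsion theory is therefore not normal.
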